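\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\osp}{\mathfrak{osp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}

\title[The Gelfand--Kirillov problem for Lie superalgebras]{The Gelfand--Kirillov problem for basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

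\begin{abstract}
Let $\g$ be a basic classical simple Lie superalgebra over $\C$ with nonzero odd part. We prove that the ring of fractions of $U(\g)$ is a matrix ring over a Weyl skew field if and only if $\g$ has type $A(m,n)$. If the matrix algebra is replaced by an arbitrary central simple algebra, the only further examples are $D(2,1;a)$ and $\osp(6|2)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let $A_N(K)$ be the $N$th Weyl algebra over $K$, and let $D_N(K)$ be its skew field of fractions. One calls $D_N(K)$ a \emph{Weyl skew field} when $K$ is purely transcendental over $\C$. Gelfand and Kirillov \cite{GK} asked whether the enveloping algebra of an algebraic Lie algebra always has a Weyl skew field of fractions, and proved that this is so for $\mathfrak{sl}_n$. The first counterexamples appeared in \cite{AOV}. Premet \cite{Pr2}, using \cite{CKPR}, gave a negative answer for the simple Lie algebras outside types $A$, $C$ and $G_2$. The recent preprint \cite{Red} shows that a reductive Lie algebra has the property exactly when all its simple ideals have type $A$.

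Now let $\g=\g_0\oplus\g_1$ be a basic classical simple Lie superalgebra over $\C$ with $\g_1\ne0$. By \cite{Kac}, it is either of type I, namely $A(m,n)$ or $C(n)$, or of type II, namely $B(m,n)$, $D(m,n)$, $D(2,1;a)$, $F(4)$ or $G(3)$. The algebra $U(\g)$ usually has zero divisors, but it is prime \cite{Bell} and Noetherian. It therefore has a simple Artinian ring of fractions $Q(\g)$, and the problem of Gelfand and Kirillov becomes the question of whether $Q(\g)$ is a matrix ring over a Weyl skew field.

This question was taken up by Musson \cite{Mu}. He reduced type I to the Lie algebra $\g_0$, and obtained a positive answer for $\osp(1|2n)$ after an extension of the centre. (The extension is needed, because $Q(\osp(1|2n))$ is a skew field containing nonzero anticommuting elements.) Alev and Dumas \cite{AD} described the skew fields of $\osp(1|2)$ and of certain subalgebras of $\osp(1|4)$. As far as we know, the question has remained open for every other algebra of type II. We answer it in all cases.

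\begin{theorem}\label{thm:one}
The ring $Q(\g)$ is a matrix ring over a Weyl skew field if and only if $\g$ has type $A(m,n)$.
\end{theorem}

The odd variables should contribute a Clifford algebra, and there is no reason for it to be split. It is thus natural to weaken the question. Say that a ring is \emph{of Weyl type} if it is isomorphic to $D_N(K)\otimes_K\Delta$ for some $N$, some field $K$, and some finite-dimensional central simple $K$-algebra $\Delta$. If $\Delta$ is a division algebra then so is $D_N(K)\otimes_K\Delta$. Hence this property of a simple Artinian ring depends only on the underlying skew field.

\begin{theorem}\label{thm:two}
The ring $Q(\g)$ is of Weyl type if and only if $\g$ is $A(m,n)$, $D(2,1;a)$ or $\osp(6|2)$.
\end{theorem}

Here $C(2)\simeq A(1,0)$, and $\osp(4|2)$ belongs to the family $D(2,1;a)$. We do not treat the strange or Cartan series. Theorem~\ref{thm:two} is not a formal consequence of the result for Lie algebras: the algebra $\Delta$ is arbitrary, and the centre of $U(\g_0)$ is not central in $U(\g)$. Our argument also applies when $\g_1=0$. In that case, for $\Delta=K$, its conclusion is the negative half of the theorem of \cite{Red}, which we do not use.

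The main step concerns a regular semisimple orbit $G/T$ over a non-closed field. We show that if $G/T$ has rational Darboux coordinates, then the inclusion of the root lattice in $\Pic(G/T)$ factors through a permutation module. Group cohomology excludes this outside type $A$. Two further obstructions come from the discriminant and the Clifford algebra of the bracket on $\g_1$.

Permutation modules are a classical tool in rationality questions \cite{Manin}, and were brought to the present problem in \cite{CKPR,Pr2}. The passage from an algebra to a Poisson variety through its centres modulo large primes is due to Tsuchimoto \cite{Ts} and to Belov-Kanel and Kontsevich \cite{BK}; see also \cite{Ti}.

\section{Strategy}

We rely on two results about enveloping superalgebras.

\begin{theorem}[{\cite{Mu}}]\label{thm:musson}
If $\g$ has type I, then $Q(\g)$ is a matrix ring over the skew field of fractions of $U(\g_0)$.
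\end{theorem}

\begin{theorem}[{\cite{Go1,Go2,Se}}]\label{thm:ghost}
Let $\g$ have type II, with Cartan subalgebra $\h$ and Weyl group $W$, and normalize the Harish-Chandra projection by the usual shift.
\begin{enumerate}
\item There is an even element $\Theta\in U(\g)$ which commutes with $\g_0$ and anticommutes with $\g_1$. Its projection is $\theta(\lambda)=\prod_\beta(\lambda,\beta)$, the product over the positive odd roots.
\item The projection identifies the centre of $U(\g)$ with the ring of $W$-invariant polynomials $f$ on $\h^*$ such that $f(\lambda+s\beta)=f(\lambda)$ for all $s$ whenever $\beta$ is an isotropic root and $(\lambda,\beta)=0$.
\end{enumerate}
\end{theorem}

In view of Theorem~\ref{thm:musson}, we assume throughout this section that \emph{$\g$ either has type II or is a reductive Lie algebra.} Put $\s=[\g_0,\g_0]$, so that $\s=\g_0$ in the first case. Let $l$ be the rank of $\g_0$, and write $\dim\g_0=2n+l$ and $\dim\g_1=2M$.

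Put $U=U(\g)$ and $Q=Q(\g)$, and let $D_0$ be the skew field of fractions of $U(\g_0)$. Its centre $Z_0$ has transcendence degree $l$ over $\C$. Since $U$ is free of rank $4^M$ over $U(\g_0)$ on both sides, we have $Q=D_0\otimes_{U(\g_0)}U$. Filter $U$ by placing $\g_1$ in degree $1$ and $\g_0$ in degree $2$. Then $\gr U$ is the Clifford algebra over $\C[\g_0^*]$ of the form
$$b_\lambda(y,y')=\lambda([y,y']),\qquad \lambda\in\g_0^*,\quad y,y'\in\g_1.$$
In type II, the restriction of $\det b$ to $\h^*$ is a nonzero multiple of $\theta^2$. Hence the Clifford algebra $C$ of $b$ over $\C(\g_0^*)$ is central simple of degree $2^M$.

Let $G$ be the adjoint group of $\s$, split over $\Q$, and identify $\s$ with $\s^*$ by the Killing form. Let $\chi:\s\to\cc=(\h\cap\s)/W$ be the adjoint quotient. A point $c\in\cc(k)$ is \emph{regular} if it lies off the discriminant. Its fibre $X_c=\chi^{-1}(c)$ is then a symplectic variety of dimension $2n$. Call a regular point \emph{full} if its preimage in $\h\cap\s$ is the spectrum of a field, which is then Galois over $k$ with group $W$. Affine space $\A^{2n}$ always carries its standard Poisson bracket.

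\subsection{Reduction modulo $p$}

\begin{prop}\label{prop:transfer}
Suppose that $Q=D_N(K)\otimes_K\Delta$. Then $\deg\Delta=2^M$. Moreover, there are a field $k$ of characteristic zero containing all roots of unity, a full point $c\in\cc(k)$, and a birational Poisson map $\A^{2n}_k\dashrightarrow X_c$.
\end{prop}

\begin{proof}
\emph{Spreading out.} Elements of $Q$ which centralize $D_0$ and are linearly independent over $Z_0$ remain independent over $D_0$: commute a shortest relation with $D_0$. So the centralizer of $D_0$ is a finite $Z_0$-algebra. It contains $K$, which therefore has transcendence degree at most $l$ over $\C$.

Choose a basis $\{y_j\}$ of $\g$ made up of a basis of $\s_\Q$ consisting of nilpotent elements, a basis of the centre of $\g_0$, and a basis of $\g_1$. Write $y_j=a_jb_j^{-1}$, where $a_j,b_j\in A_N(K)\otimes\Delta$ have degree at most $d$ in the Weyl generators. Choose a finitely generated ring $K_0\subset K$ containing the central $y_j$, and a free Azumaya $K_0$-form $\Delta_0$ of $\Delta$, such that $a_j,b_j\in A_N(K_0)\otimes\Delta_0$. Then choose a smooth finitely generated $\Z$-algebra $R\subset\C$ over which $\g$ is defined, and such that:
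\begin{itemize}
\item the $b_j^{-1}$, and a finite set of generators of $A_N(K_0)\otimes\Delta_0$, have the form $s^{-1}u$ with $0\ne s\in U(\g_{0,R})$ and $u\in U(\g_R)$;
\item any $l+1$ of the generators of $K_0$ satisfy a nonzero polynomial over $R$.
\end{itemize}

Let $p$ be a large prime. Localizing $R$ at a minimal prime over $p$ gives a discrete valuation ring $O$ with uniformizer $p$ and residue field $k_p$. Any given nonzero element of $R$ is a unit in $O$ for large $p$. The ring $U_p=U(\g_{k_p})$ is prime because its associated graded ring is. Let $Q_p$ be its ring of fractions, and let $F$ be the centre of $Q_p$.

The elements of $U(\g_O)$ which are regular modulo $p$ form an Ore set \cite[\S4.2]{MR}. Inverting them gives a subring $\mathcal O\subset Q$ with $\mathcal O/p=Q_p$, and $\mathcal O$ contains all the elements chosen above. The formula $\{a,a'\}=-[\tilde a,\tilde a']/p \bmod p$, for any lifts to $\mathcal O$, defines a Poisson bracket on $F$.

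\emph{The first description of $F$.} The elements $y^p-y^{[p]}$, for $y\in\g_{0,\mathbf F_p}$, are central in $U_p$. We take $y^{[p]}=0$ on the centre of $\g_0$. These elements define a $k_p$-linear embedding $\iota:k_p(\g_0^*)\to F$, which is Poisson by \cite{KR}. Let $F_0$ be its image, so that $[Q_p:F_0]=4^Mp^{2n+l}$.

The associated graded ring of the centre of $U_p$ is central in the Clifford algebra $\gr U_p$. It thus lies between $k_p[\g_0^*]$ and the $k_p$-subalgebra generated by $p$th powers. Passing to associated graded modules preserves generic ranks, as one sees from Hilbert functions. Hence
\begin{equation}\label{eq:ppower}
[F:F_0]\ \text{is a power of }p,\qquad \deg Q_p=2^M\cdot(\text{a power of }p).
\end{equation}

\emph{The second description of $F$.} Let $K_p\subset F$ be the field generated by $k_p$ and the image of $K_0$. The algebra $A_N(K_p)\otimes\Delta_0$ is Azumaya of degree $p^N\deg\Delta$ over $K_p[\xi_1,\dots,\xi_{2N}]$, where the $\xi_i$ are the $p$th powers of the Weyl generators. It maps to $Q_p$. The images of the $\xi_i$ commute with every $y_j=a_jb_j^{-1}$, so they lie in $F$.

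The span of the image of this algebra over the subfield $K_p(\xi_1,\dots,\xi_{2N})$ of $F$ is central simple over that subfield. It contains the $y_j$, so it is all of $Q_p$. Therefore
$$F=K_p(\xi_1,\dots,\xi_{2N}),\qquad \deg Q_p=p^N\deg\Delta,$$
and $\deg\Delta=2^M$ by \eqref{eq:ppower}.

The ring $Q_p$ embeds in the $4^M\times4^M$ matrices over the skew field of $U(\g_{0,k_p})$, which has degree $p^n$ \cite{Ve}. So $N\le n$ for large $p$. Over $k_p$, the field $F$ has transcendence degree $2n+l$, and $K_p$ has transcendence degree at most $l$. It follows that $N=n$ and that the $\xi_i$ are algebraically independent over $K_p$. The bracket is $K_p$-linear, and the $\xi_i$ are Darboux coordinates because $[\partial^p,x^p]\equiv p!\pmod{p^2}$. Thus $\iota$ gives a Poisson map $\varphi_p:\A^{2n}_{K_p}\dashrightarrow\s$.

\emph{A bound independent of $p$.} Let $q=[Q_p:F]$, and let $\Nm:Q_p\to F$ be the determinant of left multiplication. Computing in a monomial basis shows that $\Nm(a_j)$ and $\Nm(b_j)$ are polynomials in the $\xi_i$ of degree at most $qd/p$. For $y_j\in\s$ we have $\iota(y_j)=y_j^p$, and so
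$$\iota(y_j)^q=\Nm(a_j)^p/\Nm(b_j)^p.$$
In lowest terms, the coordinates of $\varphi_p$ therefore have numerators and denominators of degree at most $d$.

Since $\iota$ is injective, $\varphi_p$ maps generically into the regular semisimple locus. As $\varphi_p$ is Poisson, the image of its differential contains the tangent space of the orbit, and the two agree by dimension. Hence $\chi\circ\varphi_p$ has zero differential. Its degree is bounded, so for large $p$ it is a constant $c_p\in\cc(K_p)$, and $\varphi_p$ dominates $X_{c_p}$.

The field $K_p(X_{c_p})\subset F$ contains $F_0$, so the degree of $\varphi_p$ onto $X_{c_p}$ is a power of $p$. It is also bounded, by B\'ezout's theorem. Thus $\varphi_p$ is birational for large $p$. The $W$-cover of $\cc$ stays connected over $F_0$, because the generic fibre of $\chi$ is geometrically integral. It stays connected over $F$ by \eqref{eq:ppower}. So $c_p$ is full.

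Finally, take a nonprincipal ultrafilter on the primes containing the set $\{p\equiv1\bmod m\}$ for every $m$. Let $k$ be the ultraproduct of the $K_p$. By the degree bound, the $c_p$ and $\varphi_p$ define a point $c$ and a rational map over $k$. For maps of bounded degree, being Poisson and being birational are constructible conditions on the coefficients, and being full is a first-order condition. All three therefore pass to $k$.
\end{proof}

\subsection{Poisson discs}

In this subsection, $k$ has characteristic zero and contains all roots of unity, and $c\in\cc(k)$ is regular.

An $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\s(k)$, possibly zero, has a Slodowy slice $S=e+\s^f$. Let $\gamma$ be the cocharacter of $G$ with derivative $h$. The action $\rho(a)=a^2\Ad(\gamma(a)^{-1})$ contracts $S$ to $e$. We use the following standard facts \cite{GG,Pr1}.
\begin{itemize}
\item The map $G\times S\to\s$ is smooth, and $S$ is a Poisson transversal. Its induced bracket has degree $-2$ for $\rho$.
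\item The fibre $S_0=S\cap\chi^{-1}(0)$ is a geometrically integral complete intersection containing regular nilpotent elements.
\item Consequently $S\cap X_c$ is a connected symplectic variety, and $\gr k[S\cap X_c]=k[S_0]$ for the filtration defined by $\rho$.
\end{itemize}

The next lemma is a form of Weinstein's splitting theorem \cite{We} which keeps track of conjugacy and of a finite symmetry.

\begin{lemma}\label{lem:split}
Let $e'\in S(k)$ be nilpotent, and let $S'$ be a Slodowy slice at $e'$. Let $\varepsilon$ be a root of unity and let $a\in G(k)$ have finite order. Suppose that $\tau=\varepsilon\Ad(a)$ preserves $S$, $S'$ and $e'$. Then there is a map $u:\widehat S_{e'}\to G$, defined on the formal neighbourhood of $e'$ in $S$, such that
$$u(e')=1,\qquad u(\tau y)=a\,u(y)\,a^{-1},$$
and such that $y\mapsto\Ad(u(y))^{-1}y$ is a Poisson map to $S'$.
\end{lemma}

\begin{proof}
The map $(g,y)\mapsto(\Ad(g)y,y)$ from $T^*G=G\times\s$ to $\s\times\s$ is Poisson, with the opposite bracket on the second factor. The preimage of a Poisson transversal under a Poisson map is a Poisson transversal, and the restricted map is Poisson \cite{FM}. Hence the preimage $E$ of $S\times S'$ is symplectic, of dimension $\dim S+\dim S'$. Its projections $\mu:E\to S$ and $\nu:E\to S'$ are smooth. The first is Poisson, the second is anti-Poisson, and functions pulled back by $\mu$ commute with those pulled back by $\nu$. The automorphism $\tilde\tau(g,y)=(aga^{-1},\tau y)$ fixes $o=(1,e')$ and multiplies the symplectic form $\omega$ by $\varepsilon$.

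By dimension, $I=\ker d\mu_o$ is spanned by the Hamiltonian vectors of the functions $\nu^*\phi$. It is isotropic, because the bracket of $S'$ vanishes at $e'$. Choose a $\tilde\tau$-stable complement $J$ to $I^\perp$, and define $A:J\to I$ by $\omega(Aj,j')=-\frac12\omega(j,j')$. The graph of $A$ is $\tilde\tau$-stable, isotropic, and dual to $I$. Its orthogonal is therefore a $\tilde\tau$-stable coisotropic complement to $I$.

The formal Darboux theorem holds equivariantly at $o$: linearize $\tilde\tau$ by averaging, and use the radial primitive in Moser's argument. So this complement is tangent to a $\tilde\tau$-stable coisotropic formal submanifold $\Sigma$. The map $\mu$ identifies $\Sigma$ with $\widehat S_{e'}$. Write its inverse as $y\mapsto(u(y),\psi(y))$. The functions $\nu^*\phi-\mu^*\psi^*\phi$ vanish on $\Sigma$, and hence so do their brackets. This says that $\psi$ is Poisson. The equivariance of $u$ follows from the stability of $\Sigma$.
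\end{proof}

Let $B=k[[t,z_1,\dots,z_{2n}]]$, with the $z_i$ as Darboux coordinates and with $t$ Poisson central. A \emph{Poisson disc} in $S$ is a point $x\in S(B[1/t])$ such that $\chi(x)=c$ and $x^*:k[S]\to B[1/t]$ is Poisson. Let $\sigma$ be the automorphism $t\mapsto\zeta t$ of $B$, for a root of unity $\zeta$. We allow two kinds of \emph{enlargement}, both of which preserve Poisson discs.
\begin{enumerate}
\item Replace $t$ by $t^{1/m}$, and $\zeta$ by an $m$th root whose order is $m$ times that of $\zeta$. This does not change the ring of $\sigma$-invariants.
\item Replace $k$ by the fraction field $k'$ of $k[[z'_1,\dots,z'_{2n}]]$, and map $B$ to $k'[[t,z]]$ by $z\mapsto z'+z$. The field $k$ is algebraically closed in $k'$, and every element of $B$ not divisible by $t$ becomes a unit.
\end{enumerate}

\begin{lemma}\label{lem:disc}
Let $s\in G(k)$ have finite order and centralize $(e,h,f)$. Let $x$ be a Poisson disc in $S$ with $\sigma(x)=\Ad(s)x$. After finitely many enlargements, there is $g\in G(B[1/t])$ with $\sigma(g)=sg$ and $\Ad(g)^{-1}x\in\s(B)$.
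\end{lemma}

\begin{proof}
We use induction on $\dim S$. Suppose first that $x\in S(B)$. Reduction modulo $t$ gives a Poisson homomorphism $k[S\cap X_c]\to k[[z]]$. It is injective, since a connected symplectic affine variety has no nonzero proper Poisson ideal. As $\sigma$ is trivial modulo $t$, the element $s$ acts trivially on $S\cap X_c$, and hence on $S_0$. So $s$ centralizes a regular nilpotent element. Such an element has unipotent centralizer in the adjoint group. Thus $s=1$, and we take $g=1$.

Otherwise, after enlargement, there is an integer $r>0$ such that $x_1=\rho(t^r)x$ lies in $S(B)$ and has constant term $e'\neq e$. Since $\chi(x_1)\equiv0\bmod t$, the element $e'$ is nilpotent. Its orbit has larger dimension than that of $e$, because $\rho$ contracts it to $e$ and $S$ meets the orbit of $e$ only in $e$. Put
$$\varepsilon=\zeta^{2r},\qquad a=\gamma(\zeta^{-r})s,\qquad \tau=\varepsilon\Ad(a).$$
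Then $\sigma(x_1)=\tau x_1$, and so $\Ad(a)e'=\varepsilon^{-1}e'$.

The elements $h'$ which occur in a triple $(e',h',f')$ form an affine space stable under $a$. By averaging, choose one fixed by $a$. Then $\Ad(a)f'=\varepsilon f'$, so $\tau$ preserves the slice $S'$ of this triple. Let $\gamma'$ and $\rho'$ be attached to it. The element $s'=\gamma'(\zeta^r)a$ has finite order and centralizes $(e',h',f')$.

Take $u$ from Lemma~\ref{lem:split}, and set
$$x'=\rho'(t^{-r})\Ad(u(x_1))^{-1}x_1,\qquad g_1=\gamma(t^r)\,u(x_1)\,\gamma'(t^{-r}).$$
Since $t$ is central, the two rescalings multiply brackets by $t^{2r}$ and $t^{-2r}$. Also $x=\Ad(g_1)x'$. Hence $x'$ is a Poisson disc in $S'$. The element $a$ commutes with $\gamma$ and $\gamma'$, which gives
$$\sigma(g_1)=\gamma(\zeta^r)\,a\,g_1\,a^{-1}\gamma'(\zeta^{-r})=s\,g_1\,s'^{-1}.$$
So $\sigma(x')=\Ad(s')x'$. As $\dim S'<\dim S$, induction provides an element $g'$ for $x'$, and we take $g=g_1g'$.
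\end{proof}

Choose $x_0\in X_c(k)$ on the Kostant section. Its centralizer is a maximal torus $T$, and $X_c=G/T$. Let $L$ be the splitting field of $T$, let $\Gamma=\mathrm{Gal}(L/k)$, and let $Y=X_*(T)$.

Suppose that $R$ is a $k$-algebra with $\Pic(R\otimes L)=0$. Any $x\in X_c(R)$ can be written as $\Ad(g)x_0$ with $g\in G(R\otimes L)$. The cocycle $w\mapsto g^{-1}w(g)$ defines a class
$$[x]\in H^1(\Gamma,Y\otimes(R\otimes L)^\times),$$
which depends only on the $G(R)$-orbit of $x$. For $R=k((t))$ or $R=B[1/t]$, applying $\ord_t$ gives a \emph{residue} in $H^1(\Gamma,Y)$. The residue vanishes if $x$ has no pole along $t=0$. It is unchanged by setting $z=0$, and by enlargements of the second kind.

Apply Lemma~\ref{lem:disc} with $S=\s$, $\zeta=1$ and $s=1$. The resulting $g$ is $\sigma$-invariant, so it involves no roots of the original $t$. Therefore \emph{every Poisson disc in $\s$ has residue zero.}

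\begin{prop}\label{prop:constant}
Let $F=k(\A^{2n})$, and let $x\in X_c(F)$ be a Poisson rational map. Then $[x]$ comes from $H^1(\Gamma,T(L))$.
\end{prop}

\begin{proof}
Tensor the sequence $1\to L^\times\to(F\otimes L)^\times\to\Div(\A^{2n}_L)\to0$ with $Y$. By Shapiro's lemma, it suffices to prove the following for each prime divisor $\pi=0$ of $\A^{2n}$, with function field $\kappa$. For some $k$-embedding $F\to\kappa((t))$ which induces the valuation of the divisor and the identity on $\kappa$, the image of $x$ has residue zero over $\kappa$. This is clear unless $x$ has a pole along the divisor.

Let $m>0$ be the order of the pole, attained by a linear coordinate $y$ on $\s$. Regard the generic point of the divisor as a $\kappa$-point of $\A^{2n}_\kappa$, and let $\widehat O$ be the completed local ring there. In $\widehat O$, the element $\pi$ is a regular parameter, and polynomials over $k$ prime to $\pi$ are units. So $F\subset\widehat O[1/\pi]$. Extracting an $m$th root of a unit with constant term $1$, we find a unit multiple $t$ of $\pi$ with $y(x)\in\kappa^\times t^{-m}$. Complete $t$ to formal Darboux coordinates $t,v,z_3,\dots,z_{2n}$, with $\{v,t\}=1$.

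The derivation $\delta=t^{-1}\partial/\partial v$ kills $t$, and it is a constant multiple of $t^m\{y(x),\cdot\}$. For any linear coordinate $y'$ and any $j\ge0$, the Poisson property of $x$ gives
$$\delta^j(y'(x))\in\kappa\cdot t^{mj}\,\bigl((\ad y)^jy'\bigr)(x)\subset t^{-m}\widehat O.$$
By Taylor's formula in $v$, the point $x$ is defined over $\kappa[[t,tv,z_3,\dots,z_{2n}]][1/t]$.

We have $\{tv,t\}=t$. Hence the substitution $t\mapsto t\exp(z_1)$, $tv\mapsto z_2$ is a Poisson homomorphism from this ring to $\kappa[[t,z_1,\dots,z_{2n}]][1/t]$, where now $t$ is central and $\{z_2,z_1\}=1$. The image of $x$ is a Poisson disc over $\kappa$, so it has residue zero. Setting $z=0$ gives the required embedding $F\to\kappa((t))$.
\end{proof}

\subsection{Cohomological obstructions}

\begin{lemma}[The Picard lattice]\label{lem:lattice}
If the Dynkin diagram of $\s$ has a subdiagram of type $B_2$, $G_2$ or $D_4$, then $Q$ is not of Weyl type.
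\end{lemma}

\begin{proof}
Suppose that it is, and take $k$ and $c$ from Proposition~\ref{prop:transfer}. Then $\Gamma=W$. As $W$-modules, $X^*(T)$ is the root lattice $\Z\Phi$, and $\Pic(X_{c,L})$ is the weight lattice $P$.

By Proposition~\ref{prop:constant}, the map $G_L\to X_{c,L}$ has a rational section whose cocycle takes values in $T(L)$. For each character of $T$, this gives a rational section of the associated line bundle. Taking divisors, we obtain a $W$-equivariant homomorphism $\Z\Phi\to\Div(X_{c,L})$ which lifts the inclusion $\Z\Phi\subset P$.

Let $w$ be the longest element in the Weyl group of the subdiagram. It is an involution acting as $-1$ on the roots of the subdiagram. Choose two of these roots with $\langle\alpha,\alpha'^\vee\rangle=-1$. Since $\Div(X_{c,L})$ is a permutation module, $H^1(\langle w\rangle,\Div(X_{c,L}))=0$. Hence $\alpha=(w-1)\varpi$ for some $\varpi\in P$. Then $-1=\langle\alpha,\alpha'^\vee\rangle=-2\langle\varpi,\alpha'^\vee\rangle$, which is impossible.
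\end{proof}

\begin{lemma}[The discriminant]\label{lem:discriminant}
If $\g$ has type II and has a non-isotropic odd root, then $Q$ is not of Weyl type.
\end{lemma}

\begin{proof}
Let $\beta$ be such a root, so that $2\beta$ is a root of $\g_0$. The polynomial $\theta$ vanishes to order one on the wall $(\lambda,\beta)=0$, so it is not $W$-invariant. A square root of $\det b$ would be a $G$-invariant polynomial restricting to a nonzero multiple of $\theta$. Thus $\det b$ is not a square.

Let $K$ be the centre of $Q$, and put $z=\Theta^2\in K$. We claim that $z$ is not a square in $K$. The symbol of $\Theta$ anticommutes with $\g_1$, so it is a nonzero multiple of the volume element of $C$. The symbol of $z$ is therefore $\det b$ times a nonzero square. Suppose that $z=(s^{-1}u)^2$, where $s^{-1}u$ is central, $s\in U(\g_0)$ and $u\in U$. Then $uys=syu$ for all $y\in\g$, so the symbol of $u$ is central and lies in $\C[\g_0^*]$. The equation $u^2=s^2z$ now makes $\det b$ a square. This proves the claim.

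Consequently the quaternion algebra $H$ over $K(t)$ with $i^2=t$, $j^2=z$, $ij=-ji$ is a division algebra. In $Q\otimes_KH$, the subalgebra
$$Q'=\bigl(Q_{\rm even}\otimes K(t)\bigr)\oplus\bigl(Q_{\rm odd}\otimes iK(t)\bigr)$$
commutes with $1\otimes i$ and $\Theta^{-1}\otimes j$. These two elements generate a split quaternion algebra, so $Q\otimes_KH\simeq M_2(Q')$.

An algebra of type II has a $\Z$-grading, defined by an element of $\h$, whose reduction modulo $2$ is the parity \cite{Kac}. The rule $u\mapsto u\otimes i^{\deg u}$ defines a homomorphism $\phi:U\otimes\C(t)\to Q'$. After adjoining $\sqrt t$ it becomes an automorphism of $U\otimes\C(\sqrt t)$, so it induces an isomorphism of rings of fractions.

This isomorphism is $K(t)$-linear. Indeed, for $a\in K$, the nonzero ideal $\{u\in U:au\in U\}$ contains a homogeneous element $u\neq0$, and $au$ has the same degree. So the central element $\phi(a)-a$ kills $\phi(u)$, and is zero.

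If $Q=D_N(K)\otimes\Delta$, we conclude that
$$D_N(K(t))\otimes\Delta\otimes H\simeq M_2\bigl(D_N(K(t))\otimes\Delta\bigr)$$
over $K(t)$. Tensor with $\Delta^{\rm op}$. The two sides become matrix rings over skew fields, of sizes $\dim\Delta$ and $2\dim\Delta$ respectively, which is a contradiction.
\end{proof}

\begin{lemma}[The Clifford algebra]\label{lem:clifford}
Let $\g$ have type II, and suppose that $w\beta=-\beta$ for some isotropic root $\beta$ and some $w\in W$. If $Q=D_N(K)\otimes\Delta$, then $\Delta$ is not split.
\end{lemma}

\begin{proof}
We first show that $\ind C$ divides $\ind\Delta$. Since $\deg\Delta=2^M$ and $\dim_{D_0}Q=4^M$, a minimal left ideal $I$ of $Q$ has dimension $2^M\ind\Delta$ over $D_0$. This is also the generic rank of $\gr(I\cap U)$ over $\C[\g_0^*]$. That rank is the dimension of a left ideal of $C$, so it is divisible by $2^M\ind C$.

It remains to show that $C$ is not split. The hyperplane $\Pi=\{(\lambda,\beta)=0\}$ of $\h^*$ is not a wall for $\g_0$. Let $Z\subset\g_0^*$ be the closure of $G\cdot\Pi$, which is a prime divisor. At a general $\lambda\in\Pi$, the radical of $b_\lambda$ is the sum of the root spaces $\g^{\beta}$ and $\g^{-\beta}$, and $\det b$ vanishes to order two.

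Over the local ring of $Z$, with uniformizer $\pi$, we therefore have $b\simeq b'\perp\pi b''$, where $b'$ and $b''$ are unimodular and $b''$ is binary. The residue along $Z$ of the Brauer class of $C$ is the discriminant of $b''$ modulo $\pi$. This is the class of the double cover of $Z$ which parametrizes the two isotropic lines of $b''$.

Over a general $\lambda\in\Pi$, those lines are $\g^{\pm\beta}$. The points $(\lambda,\g^\beta)$ and $(w\lambda,\g^\beta)$ lie on one component of the cover, because $\Pi$ is irreducible and $w$-stable. So do $(\lambda,\g^\beta)$ and $(w\lambda,\g^{-\beta})$, because $G$ is connected. Hence the cover is connected, the residue is nonzero, and $C$ is not split.
\end{proof}

\subsection{Cases of Weyl type}

Suppose that $\g_0$ is a direct sum of algebras $\mathfrak{sl}_m$. Let $\mathcal P\subset G$ be the product of the stabilizers of a line in the factors $\mathrm{PGL}_m$. Let $\p$ be its Lie algebra, and let $D(\p)$ be the skew field of $U(\p)$. We use three facts from \cite{GK,Di}. The group $\mathcal P$ has an open orbit in $\p^*$ with trivial stabilizer. The skew field $D(\p)$ is isomorphic to $D_n(\C)$. Finally, $D_0$ is the skew field of fractions of $D(\p)\otimes_\C Z_0$.

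\begin{lemma}\label{lem:positive}
If $\g$ is $D(2,1;a)$ or $\osp(6|2)$, then $Q$ is of Weyl type.
\end{lemma}

\begin{proof}
In suitable coordinates, $\theta$ is a multiple of $\prod(x_1\pm x_2\pm x_3)$ or of $\prod_{i=1}^3(x_0^2-x_i^2)$ respectively. It is $W$-invariant, and it vanishes on the hyperplane of every isotropic root. By Theorem~\ref{thm:ghost}, it is the projection of a central element $u$, and $\Theta^2=u^2$.

Thus $\epsilon=(1+\Theta u^{-1})/2$ is a nonzero idempotent whose centralizer is $Q_{\rm even}$. It suffices to treat $Q^+=\epsilon Q\epsilon$, which has the same underlying skew field as $Q$. This ring contains a copy of $D_0$, and $Q^+=D_0V$, where $V$ is the image of $\bigwedge^{\rm even}\g_1$ under antisymmetrization followed by multiplication by $\epsilon$. The centre of the simply connected cover of $G$ acts on $\g_1$ through $\pm1$. Hence $V$ is a representation of $G$, and so of $\mathcal P$.

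The open orbit in $\p^*$ is affine, so its complement is defined by a homogeneous semi-invariant $f$. As the orbit is a copy of $\mathcal P$, the module $\C[\p^*][1/f]\otimes V$ has a basis of invariants. For large $r$, we can therefore find $\dim V$ homogeneous semi-invariants in $\C[\p^*]\otimes V$, of the same weight as $f^r$, which are independent over $\C[\p^*]$. Symmetrize them, and multiply on the left by the inverse of the symmetrization of $f^r$. This gives a basis of $D(\p)\otimes V$ killed by $\ad\p$. Hence $V\subset D(\p)\Delta$, where $\Delta$ is the centralizer of $\p$ in $Q^+$.

Since $D(\p)$ has centre $\C$, the map $D(\p)\otimes_\C\Delta\to Q^+$ is injective. We have $Z_0\subset\Delta$, so the image is a left order in $Q^+$. It follows that $\Delta$ is prime, and that its dimension as a left $Z_0$-vector space is at most $\dim_{D_0}Q^+$. So $\Delta$ is simple Artinian and satisfies a polynomial identity. By Kaplansky's theorem it is finite-dimensional over its centre $K$. Taking rings of fractions gives $Q^+\simeq D_n(K)\otimes_K\Delta$.
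\end{proof}

\section{Computation}

It remains to run through the list of \cite{Kac}. The table records the even part, the feature of the root system that we use, and whether $Q(\g)$ is of Weyl type.

\begin{center}
\small
\begin{tabular}{|l|l|l|c|}
\hline
$\g$ & $\g_0$ & feature & Weyl type\\
\hline
$A(m,n)$ & reductive of type $A$ & & yes\\
\hline
$C(n)$, $n\ge3$ & $\C\oplus\mathfrak{sp}_{2n-2}$ & subdiagram $B_2$ & no\\
$D(m,n)$, $m,n\ge2$ & $\mathfrak{so}_{2m}\oplus\mathfrak{sp}_{2n}$ & subdiagram $B_2$ & no\\
$D(m,1)$, $m\ge4$ & $\mathfrak{so}_{2m}\oplus\mathfrak{sl}_2$ & subdiagram $D_4$ & no\\
$F(4)$ & $\mathfrak{so}_7\oplus\mathfrak{sl}_2$ & subdiagram $B_2$ & no\\
\hline
$B(m,n)$, $m\ge0$, $n\ge1$ & $\mathfrak{so}_{2m+1}\oplus\mathfrak{sp}_{2n}$ & non-isotropic odd root & no\\
$G(3)$ & $G_2\oplus\mathfrak{sl}_2$ & non-isotropic odd root & no\\
\hline
$D(2,1;a)$ & $\mathfrak{sl}_2^{\oplus3}$ & $w\beta=-\beta$ & yes\\
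$D(3,1)=\osp(6|2)$ & $\mathfrak{sl}_4\oplus\mathfrak{sl}_2$ & $w\beta=-\beta$ & yes\\
\hline
\end{tabular}
\end{center}

In the first row, $Q(\g)$ is a matrix ring over a Weyl skew field, by Theorem~\ref{thm:musson} and \cite{GK}. The second block follows from Lemma~\ref{lem:lattice}; for $C(n)$, one applies that lemma to the Lie algebra $\g_0$ and then uses Theorem~\ref{thm:musson}. The third block follows from Lemma~\ref{lem:discriminant}, and the last from Lemma~\ref{lem:positive}. This proves Theorem~\ref{thm:two}.

For Theorem~\ref{thm:one}, only the last block still has to be excluded. For $D(2,1;a)$, take $w=-1$ and any odd root $\beta$. For $\osp(6|2)$, take $\beta=\varepsilon_1+\delta$, and let $w$ change the signs of $\varepsilon_1$, $\varepsilon_2$ and $\delta$. By Lemma~\ref{lem:clifford}, the algebra $\Delta$ is nonsplit in every presentation $Q(\g)\simeq D_N(K)\otimes\Delta$. Hence $Q(\g)$ is not a matrix ring over a Weyl skew field, and Theorem~\ref{thm:one} follows.

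\end{document}
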